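\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,mathtools}
\usepackage[top=36mm,bottom=36mm,outer=30mm,inner=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem*{conventions}{Conventions}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\pet}{\pi_1^{\mathrm{\acute et}}}
\newcommand{\piN}{\pi_1^{\mathrm N}}
\newcommand{\ptop}{\pi_1^{\mathrm{top}}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
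\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Fundamental groups and globally $F$-regular reduction]{Fundamental groups of varieties\\ with globally $F$-regular reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex projective variety of dimension $n$ with a globally $F$-regular reduction $X_0$ at a single prime $p\ge\binom{n-1}{2}$, and assume that $X_0$ is regular in codimension two. We prove that the topological fundamental group of $X^{\reg}$ and the Nori fundamental group scheme of $X_0^{\reg}$ are the two fibers of one finite flat group scheme. We also extend Braun's finiteness theorem from log Fano varieties to all varieties of dense globally $F$-regular type. There are two main inputs. At any prime of globally $F$-regular reduction, Galois covers of $X^{\reg}$ extend to torsors under linearly reductive group schemes. In characteristic $p\ge\binom{n-1}{2}$, the tangent sheaf of a normal projective $F$-split variety is generically nef.
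\end{abstract}

\maketitle

\section{Introduction}

The regular locus of a complex log Fano variety $X$ has finite fundamental group. Xu~\cite{Xu} proved this for the \'etale fundamental group and Braun~\cite{Bra} for the topological one. A second proof for klt Fano varieties, based on free curves of higher genus, was found by Jovinelly--Lehmann--Riedl~\cite{JLR25}.

In characteristic $p>0$ the corresponding class is that of globally $F$-regular varieties. For such a variety $X_0$, Carvajal-Rojas--Schwede--Tucker~\cite{CST} showed that $\pet(X_0^{\reg})$ is finite of order prime to $p$. Vial~\cite{Via} recently proved that the whole Nori fundamental group scheme $\piN(X_0^{\reg})$ is finite and linearly reductive.

Reduction modulo $p$ links the two classes, but the link is incomplete. Schwede--Smith~\cite{SS} showed that almost all reductions of a log Fano variety are globally $F$-regular, and asked whether the converse holds \cite[Question~7.1]{SS}. This is known for Mori dream spaces~\cite{GOST}, for surfaces~\cite{GT,Oka}, and under additional hypotheses on the anticanonical divisor~\cite{CKT,Kim}. It is open in general. A single globally $F$-regular fiber of a family does not force the generic fiber to be log Fano \cite[\S4]{ST}. On the side of fundamental groups, Bhatt--Gabber--Olsson~\cite{BGO} recovered Xu's local finiteness theorem by reduction modulo large primes. Arguments of this kind see only the profinite completion of the fundamental group, and at a given prime $p$ the \'etale fundamental group of the reduction misses every cover of degree divisible by $p$.
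\medskip

We show that the groups of Braun and of Vial are fibers of a single group scheme, and that finiteness in characteristic zero follows from the reduction alone. The natural hypothesis is that the reduction be a \emph{splinter}, which is the case if it is globally $F$-regular; see \S\ref{sec:splinters}. No $\QQ$-Gorenstein assumption is made anywhere.

Let $R$ be a complete discrete valuation ring whose fraction field $K$ has characteristic zero and whose residue field $k$ is algebraically closed of characteristic $p>0$. Let $\cX$ be a flat projective $R$-scheme with special fiber $X_0$ and geometric generic fiber $X$. We write $\ptop(X^{\reg})$ for the fundamental group of $X^{\reg}(\CC)$, with respect to any given embedding $\bar K\hookrightarrow\CC$.

\begin{thmintro}\label{thm:A}
Assume that $X_0$ is a connected splinter of dimension $n$, regular in codimension two, and that $p\ge\binom{n-1}{2}$. Then $\ptop(X^{\reg})$ is finite. Moreover, after a finite extension of $R$, there is a finite flat linearly reductive $R$-group scheme $\cG$ with
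\[
\cG(\bar K)\cong\ptop(X^{\reg})\qquad\text{and}\qquad\cG_k\cong\piN(X_0^{\reg}).
\]
\end{thmintro}

The condition on $p$ is empty for $n\le3$. The theorem is false with $\pet$ in place of $\piN$. For $p\ge5$, let $\cX$ be the quotient of $\PP^3_R$ by $\mu_p$ acting with weights $(0,1,2,3)$. Then $X_0^{\reg}$ has no nontrivial \'etale cover, while $\ptop(X^{\reg})=\ZZ/p$ and $\cG=\mu_p$. Some hypothesis in codimension two is needed for the comparison as well: the toric cubic surface $xyz=w^3$ has $\piN=\mu_3$ on its regular locus and is the special fiber of a family of smooth cubics.

When many primes are available, we can allow arbitrary singularities.

\begin{thmintro}[see Theorem~\ref{thm:type}]\label{thm:B}
Let $X$ be a normal complex projective variety of dense globally $F$-regular type. Then $\ptop(X^{\reg})$ is finite. For every sufficiently general globally $F$-regular reduction $X_0$ of $X$, the group scheme $\piN(X_0^{\reg})$ is constant with value $\ptop(X^{\reg})$.
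\end{thmintro}

By \cite[Thm.~1.2]{SS}, this contains the theorem of Braun recalled above. Its first assertion would follow from Braun's theorem and a positive answer to the question of Schwede--Smith. We do not answer that question, and we do not treat local fundamental groups.
\medskip

Both theorems rest on two results of independent interest. The first is a specialization theorem, valid for all $p$ and all singularities. Its direction is opposite to Grothendieck's: the special fiber controls all covers of the generic fiber, including the wild ones.

\begin{thmintro}[see Theorem~\ref{thm:extend}]\label{thm:C}
Assume that $X_0$ is a connected splinter, and let $V\to X^{\reg}$ be a connected finite \'etale Galois cover with group $\Gamma$. After a finite extension of $R$, it extends to a torsor over the smooth locus of $\cX/R$ under a finite flat linearly reductive group scheme $\cG$, and $\cG_k$ is a quotient of $\piN(X_0^{\reg})$. The Sylow $p$-subgroup of $\Gamma$ is normal and abelian.

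In particular, if $X_0$ is globally $F$-regular, then $\pet(X^{\reg})$ is finite and its order divides that of $\piN(X_0^{\reg})$.
\end{thmintro}

Thus Vial's bound by the inverse $F$-signature of a cone over $X_0$ also bounds $|\pet(X^{\reg})|$. The proof starts from the observation that, once the normalized model of a Galois cover has reduced special fiber, its relative dualizing sheaf is trivial, however wild the ramification. The trace argument of Krah--Vial~\cite{KV} and Vial~\cite{Via} then shows that the different is generated by $|\Gamma|$, and this forces the inertia group to act diagonally. Conversely, we show in \S\ref{sec:lift} that torsors lift when $X_0$ is regular in codimension two.

The second result gives access to the topological fundamental group.

\begin{thmintro}[see Theorem~\ref{thm:nef}]\label{thm:D}
Let $X_0$ be a normal projective $F$-split variety of dimension $n$ over $k$, with $p\ge\binom{n-1}{2}$. With respect to any polarization, every quotient of every Frobenius pullback of the tangent sheaf of $X_0$ has nonnegative degree. In particular, semistable sheaves on $X_0$ are strongly semistable.
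\end{thmintro}

The point is that a Frobenius splitting produces a section of $(\det\cN)^{p-1}$ for the normal sheaf $\cN$ of every $p$-closed foliation. We find a suitable foliation by locating a gap in the Harder--Narasimhan slopes, in the spirit of Langer's work~\cite{Lan15} on varieties with trivial canonical class. On the generic fiber, Theorem~\ref{thm:C} and Hodge symmetry improve nefness to ampleness, and we conclude by the free curve method of~\cite{JLR25}. That work was recently used in~\cite{JLR26} to prove that globally $F$-regular varieties are rationally chain connected. We do not know whether the bound on $p$, or the hypothesis in codimension two, is needed for the finiteness in Theorem~\ref{thm:A}.

\begin{conventions}
A variety is integral. An open subset is \emph{big} if its complement has codimension at least $2$. We write $F$ for the absolute Frobenius and omit base points. For a finite morphism $\pi\colon Y\to Z$, we put $\omega_{Y/Z}\coloneqq\mathcal Hom_{\cO_Z}(\pi_*\cO_Y,\cO_Z)$, viewed as an $\cO_Y$-module. Algebraic statements known over $\CC$ are used over $\bar K$ through the Lefschetz principle.
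\end{conventions}

\section{Preliminaries}

\subsection{Splinters}\label{sec:splinters}
A Noetherian scheme $Z$ is a \emph{splinter} if $\cO_Z$ is a direct summand of $\pi_*\cO_Y$ for every finite surjective $\pi\colon Y\to Z$. Globally $F$-regular varieties are splinters. We use the following facts about schemes of finite type over $k$; see \cite[Props.~3.5 \& 3.6, Lems.~4.1 \& 5.3]{KV} and \cite{Bha12a}.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} A splinter is normal, Cohen--Macaulay and $F$-rational. It is also \emph{$F$-split}, meaning that $\cO_Z\to F_*\cO_Z$ splits. If it is proper, then $H^i(Z,\cO_Z)=0$ for $i>0$.
\item\label{S2} A dense open subset of a splinter is a splinter. A normal variety is a splinter as soon as one of its big open subsets is.
\item\label{S3} Let $Y\to Z$ be finite surjective with $\omega_{Y/Z}\cong\cO_Y$ and $H^0(Y,\cO_Y)=k$. If $Z$ is a splinter, then so is $Y$.
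\end{enumerate}
Recall that a local domain $(A,\fm)$ of dimension $n$ and characteristic $p$ is \emph{$F$-rational} if it is Cohen--Macaulay and if, for each $c\ne0$, the maps $cF^e$, $e\ge0$, have no common kernel on $H^n_\fm(A)$.

\subsection{The Nori fundamental group scheme}\label{sec:nori}
Let $X_0$ be a normal projective variety over $k$ and let $j\colon U_0\hookrightarrow X_0$ be its regular locus. Homomorphisms from $\piN(U_0)$ to a finite group scheme $G$ correspond to pointed $G$-torsors $\pi\colon V_0\to U_0$. The homomorphism is a quotient map if and only if $H^0(V_0,\cO_{V_0})=k$. For the direct implication, see \cite[\S8]{Via}. For the converse, if the image is $G'\subseteq G$, then $V_0$ is faithfully flat over $G'\backslash G$, whose coordinate ring therefore embeds into $H^0(V_0,\cO_{V_0})$.

\begin{theorem}[{Vial \cite[Thms.~A \& B]{Via}}]\label{thm:vial}
Assume that $X_0$ is a splinter, and let $\pi\colon V_0\to U_0$ correspond to a finite quotient $G$ of $\piN(U_0)$. Then $G$ is linearly reductive and $\Spec_{X_0}(j_*\pi_*\cO_{V_0})$ is a splinter. If $X_0$ is globally $F$-regular, then $\piN(U_0)$ is finite.
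\end{theorem}

In this situation, Nagata's theorem says that $G/G^\circ$ has order prime to $p$ and that $G^\circ$ is diagonalizable, with a $p$-group $M$ of characters. Hence $W_0\coloneqq V_0/G^\circ$ is a connected \'etale cover of $U_0$, and
\begin{equation}\label{eq:graded}
V_0=\Spec_{W_0}\bigoplus_{\chi\in M}L_\chi
\end{equation}
for line bundles $L_\chi$. Since $H^0(V_0,\cO_{V_0})=k$, the homomorphism $M\to\Pic(W_0)$, $\chi\mapsto L_\chi$, is injective.

\subsection{Families whose special fiber is a splinter}

\begin{setup}\label{setup}
The ring $R$ is as in the introduction, with uniformizer $t$ and normalized valuation $v$. The scheme $\cX$ is flat and projective over $R$, and its special fiber $X_0$ is a connected splinter of dimension $n\ge2$. We write $X$ for the geometric generic fiber, $\cU$ for the smooth locus of $\cX/R$, and $U_0\coloneqq\cU\cap X_0=X_0^{\reg}$.
\end{setup}

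In dimension at most $1$ both fibers are points or projective lines, and our theorems are clear. Geometric normality is an open condition in flat proper families, so $\cX$ and $X$ are normal and integral. The open subset $\cU$ is big, and its geometric generic fiber is $X^{\reg}$. A finite extension of $R$ changes neither $X_0$ nor $X$.

\begin{lemma}\label{lem:forms}
In Setup~\ref{setup}, the variety $X$ has rational singularities and $\Cl(X)$ is finitely generated. For all $i>0$ we have $H^i(X,\cO_X)=0$ and $H^0(X^{\reg},\Omega^i)=0$.
\end{lemma}
\begin{proof}
By Ma--Schwede \cite[\S3]{MS}, an excellent local ring that is $F$-rational modulo a nonzerodivisor is pseudo-rational. Applying this at the closed points of $\cX$ shows that $X$ has rational singularities. The groups $H^i(X,\cO_X)$ vanish by \ref{S1} and semicontinuity. Thus a resolution $\tilde X$ has $H^i(\tilde X,\cO)=0$ for $i>0$. It follows that $\Pic(\tilde X)$ and its quotient $\Cl(X)$ are finitely generated, and that $H^0(\tilde X,\Omega^i)=0$ by Hodge symmetry. Finally, on a variety with rational singularities every form on the regular locus extends to a resolution \cite[Cor.~1.8]{KS}.
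\end{proof}

\section{Extending covers across the special fiber}

In this section we prove Theorem~\ref{thm:C}, together with the fact that the extended cover again has a splinter as special fiber.

\subsection{A normality criterion}
The following is a variant of the deformation argument of \cite[\S3]{MS}.

\begin{lemma}\label{lem:normal}
Let $(A,\fm)$ be a complete normal local domain of dimension $n+1$ and let $0\ne t\in\fm$. Assume that $A_0\coloneqq A/tA$ is a domain of characteristic $p$, regular in codimension one, whose normalization $A_0'$ is $F$-rational. Then $A_0=A_0'$.
\end{lemma}
\begin{proof}
The module $A_0'/A_0$ has dimension at most $n-2$, so $H^n_\fm(A_0)=H^n_\fm(A_0')$. Let $\mathcal B$ be a big Cohen--Macaulay $A$-algebra~\cite{And} and put $\mathcal B_0\coloneqq\mathcal B/t\mathcal B$. Then $H^n_\fm(\mathcal B)=0$ and $H^n_\fm(\mathcal B_0)\neq0$. By local duality over the complete domain $A_0$, the latter yields an $A_0$-linear map $\psi\colon\mathcal B_0\to A_0$ with $c\coloneqq\psi(1)\ne0$; see \cite[\S2]{Hoc}.

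If $\xi\in H^n_\fm(A_0)$ vanishes in $H^n_\fm(\mathcal B_0)$, then so does each $F^e\xi$. Applying $\psi$ gives $cF^e\xi=0$ for all $e$, hence $\xi=0$. So $H^n_\fm(A_0)$ injects into $H^n_\fm(\mathcal B_0)$. Since $H^n_\fm(\mathcal B)=0$, the map $H^n_\fm(A)\to H^n_\fm(A_0)$ is therefore zero, and $H^n_\fm(A_0)$ is the kernel of $t$ on $H^{n+1}_\fm(A)$. Dually, $\omega_A/t\omega_A\cong\omega_{A_0'}$, so $\omega_A$ has depth $n+1$.

Write $A$ as a finite extension of a regular local ring $S$. Then $\omega_A=\Hom_S(A,S)$ is free over $S$, and so is the reflexive $S$-module $A$. Thus $A_0$ is Cohen--Macaulay, and it is normal by Serre's criterion.
\end{proof}

\subsection{The extension theorem}

\begin{theorem}\label{thm:extend}
In Setup~\ref{setup}, let $V\to X^{\reg}$ be a connected finite \'etale Galois cover with group $\Gamma$. After a finite extension of $R$, the cover is defined over $K$ and the normalization $\pi\colon\cY\to\cX$ in its function field has the following properties.
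\begin{enumerate}
\item The special fiber $Y_0$ of $\cY$ is a connected splinter.
\item The Sylow $p$-subgroup of $\Gamma$ is normal and abelian.
\item The action of $\Gamma$ extends to an action of a finite flat linearly reductive $R$-group scheme $\cG$ with $\cG_K=\Gamma$, which makes $\cV\coloneqq\pi^{-1}(\cU)$ a $\cG$-torsor over $\cU$. The induced homomorphism $\piN(U_0)\to\cG_k$ is a quotient map.
\end{enumerate}
\end{theorem}
\begin{proof}
Extend $R$ so that the cover and the action are defined over $K$ and so that $K$ contains the $|\Gamma|$-th roots of unity. By the reduced fiber theorem \cite[Tag~09IL]{Sta}, after a further extension $Y_0$ is generically reduced. It is then reduced, being a Cartier divisor on the normal scheme $\cY$.

\smallskip\noindent\emph{Step 1: the relative dualizing sheaf.}
The sheaf $\omega_{\cY/\cX}$ is reflexive of rank one. The field trace $\Tr$ is a $\Gamma$-invariant section of it, whose divisor is supported on $Y_0$. As $\Gamma$ permutes the components of $Y_0$ transitively, this divisor is $\delta Y_0=\operatorname{div}(t^\delta)$ for some $\delta\ge0$. Hence $\tau\coloneqq t^{-\delta}\Tr$ freely generates $\omega_{\cY/\cX}$.

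\smallskip\noindent\emph{Step 2: the special fiber.}
The scheme $Y_0$ is connected, since $\cY$ is connected and proper over the complete ring $R$. The completed local rings of $\cY$ are domains. By Grothendieck's connectedness theorem \cite[Exp.~XIII, Thm.~2.1]{SGA2}, the spectra of their quotients by $t$ are connected in codimension one. Therefore all big open subsets of $Y_0$ are connected.

The reflexive sheaf $\pi_*\cO_\cY$ is free at the points of codimension at most $2$ of the regular scheme $\cU$. So $\pi$ is flat along a big open subset $U_0'\subseteq U_0$. Put $V_0'\coloneqq\pi^{-1}(U_0')$. The algebra $H^0(V_0',\cO)$ is finite-dimensional, being the space of sections of a vector bundle on $U_0'$. As $V_0'$ is reduced and connected, $H^0(V_0',\cO)=k$.

By flatness, the reduction $\tau_0$ of $\tau$ freely generates $\omega_{V_0'/U_0'}$. A splitting of $\cO_{U_0'}\to\pi_*\cO_{V_0'}$, which exists by \ref{S2}, is thus a scalar multiple of $\tau_0$. It follows that $\tau(1)=t^{-\delta}|\Gamma|$ is a unit, that is,
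\begin{equation}\label{eq:different}
\delta=v(|\Gamma|).
\end{equation}

By \ref{S3}, the scheme $V_0'$ is a splinter, and in particular normal. Hence $Y_0$ is integral and regular in codimension one, and its normalization is a splinter by \ref{S2}. The completed local rings of $Y_0$ at closed points are reduced, regular in codimension one and connected in codimension one, so they are domains. Their normalizations are $F$-rational by \ref{S1}. Lemma~\ref{lem:normal} shows that $Y_0$ is normal, which proves~(i).

\smallskip\noindent\emph{Step 3: averaging is integral.}
Let $B$ be the local ring of $\cY$ at the generic point of $Y_0$, and let $\Lambda\subseteq\Gamma$ be a subgroup. Then $B^\Gamma\subseteq B^\Lambda\subseteq B$ are finite extensions of discrete valuation rings with common uniformizer $t$. For such an extension, with different $(t^d)$, the image of the trace is $(t^d)$. Since the trace of $1$ is the degree, the exponents of the two differents satisfy
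\[
d(B/B^\Lambda)\le v(|\Lambda|),\qquad d(B^\Lambda/B^\Gamma)\le v([\Gamma:\Lambda]).
\]
Their sum is $\delta$. By \eqref{eq:different}, both inequalities are equalities. In particular,
\begin{equation}\label{eq:average}
\frac1{|\Lambda|}\sum_{\sigma\in\Lambda}\sigma(b)\in B^\Lambda\qquad\text{for all }b\in B.
\end{equation}

Suppose that $\Lambda$ is abelian. For each character $\chi\colon\Lambda\to K^\times$, Kummer theory gives a nonzero $\chi$-eigenvector $y_\chi$ in the fraction field of $B$. After multiplying by a power of $t$, it is a unit of $B$. Applying \eqref{eq:average} to $b/y_\chi$ shows that the $\chi$-component of any $b\in B$ lies in $B^\Lambda y_\chi$. Thus
\begin{equation}\label{eq:eigen}
B=\bigoplus_\chi B^\Lambda y_\chi .
\end{equation}

\smallskip\noindent\emph{Step 4: the inertia group.}
Let $P$ be the kernel of the action of $\Gamma$ on $B/tB$. It is a normal subgroup, and it is a $p$-group because $\Gamma$ fixes the uniformizer $t$. The extension $B^P/B^\Gamma$ is \'etale, so $v([\Gamma:P])=0$ by Step~3. Hence $P$ is the Sylow $p$-subgroup.

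Let $\Lambda$ be a maximal abelian normal subgroup of $P$. As $P$ is a $p$-group, $\Lambda$ is its own centralizer in $P$. For $g\in P$, the element $g(y_\chi)$ lies in $B^\Lambda y_{\chi'}$, where $\chi'$ is the conjugate of $\chi$ by $g$. But $g(y_\chi)\equiv y_\chi$ modulo $t$, so $\chi'=\chi$ by \eqref{eq:eigen}. As this holds for all $\chi$, the element $g$ centralizes $\Lambda$. Therefore $P=\Lambda$, which proves~(ii).

\smallskip\noindent\emph{Step 5: the torsor.}
By Schur--Zassenhaus, $\Gamma=P\rtimes Q$ with $Q$ of order prime to $p$. The morphism $\cW\coloneqq\cV/P\to\cU$ is \'etale in codimension one, hence a $Q$-torsor by purity. In particular $\cW$ is regular.

By \eqref{eq:eigen}, the projectors onto the $P$-eigenspaces preserve $\cO_\cV$ in codimension one, hence everywhere. So $\cV=\Spec_\cW\bigoplus_{\chi\in\widehat P}\cL_\chi$, where the $\cL_\chi$ are reflexive of rank one and thus invertible. The multiplication maps $\cL_\chi\otimes\cL_{\chi'}\to\cL_{\chi\chi'}$ are isomorphisms on the generic fiber. They are also isomorphisms at the generic point of the special fiber, since the $y_\chi$ are units. Hence they are isomorphisms, and $\cV\to\cW$ is a torsor under $D\coloneqq\Spec R[\widehat P]$.

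The group $Q$ permutes the $\cL_\chi$ according to its action on $\widehat P$. So $\cG\coloneqq D\rtimes Q$ acts on $\cV$, and $\cV\to\cU$ is a $\cG$-torsor because $\cV\to\cW$ and $\cW\to\cU$ are torsors under $D$ and $Q$. The group scheme $\cG$ is linearly reductive, with generic fiber $\Gamma$. The special fiber of $\cV$ is a big open subset of $Y_0$, so its global functions are constant. By \S\ref{sec:nori}, the group scheme $\cG_k$ is a quotient of $\piN(U_0)$.
\end{proof}

If $X_0$ is globally $F$-regular, then $\piN(U_0)$ is finite by Theorem~\ref{thm:vial}, and the order of every finite quotient of $\pet(X^{\reg})$ divides $|\piN(U_0)|$. This completes the proof of Theorem~\ref{thm:C}.

\section{Lifting torsors}\label{sec:lift}

We now prove a converse to Theorem~\ref{thm:extend} when $X_0$ is regular in codimension two. The obstruction to lifting a line bundle lies in $H^2(U_0,\cO_{U_0})$, which need not vanish. The next lemma shows that torsion line bundles are nevertheless unobstructed.

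\begin{lemma}\label{lem:unobstructed}
Let $\cW$ be a flat $R$-scheme of finite type whose special fiber $W_0$ is a splinter with $H^1(W_0,\cO)=0$. Put $W_{(m)}\coloneqq\cW\otimes R/t^m$. Then every torsion line bundle on $W_0$ lifts to each $W_{(m)}$, uniquely up to isomorphism.
\end{lemma}
\begin{proof}
Consider the exact sequences
\[
(E_m)\colon\qquad0\to\cO_{W_0}\xrightarrow{\,a\mapsto1+t^ma\,}\cO^\times_{W_{(m+1)}}\to\cO^\times_{W_{(m)}}\to1\qquad(m\ge1).
\]
They show that lifts of line bundles are unique, and that a line bundle on $W_{(m)}$ has an obstruction class in $H^2(W_0,\cO)$. By induction on the order, it suffices to prove that $L$ lifts to all $W_{(m)}$ if $L^\ell$ does, for a prime $\ell$. Let $L_m$ be a lift of $L$ to $W_{(m)}$, with obstruction $o$. If $\ell\neq p$, then $\ell o=0$ and we are done.

Let $\ell=p$ and put $m'\coloneqq\min(pm,m+v(p))$. Raising local lifts of units to the $p$-th power defines a morphism $(E_m)\to(E_{m'})$. On the left-hand terms it is an additive polynomial $\Phi$, equal to $a^p$, $ua$ or $a^p+ua$ for some $u\in k^\times$. The image of $L_m$ is a lift of $L^p$ to $W_{(m')}$, which is unobstructed by uniqueness. Hence $\Phi(o)=0$.

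Now $\Phi$ is an isogeny of $\mathbb G_a$, so $o$ comes from $H^2_{\mathrm{fppf}}(W_0,\ker\Phi)$. By Bhatt \cite[Thm.~1.1]{Bha12b}, on an excellent Noetherian scheme every class of positive degree with coefficients in a finite flat commutative group scheme is killed by a finite surjective cover. Pullback along such a cover is injective on $H^2(W_0,\cO)$, since $W_0$ is a splinter. Thus $o=0$.
\end{proof}

\begin{proposition}\label{prop:lift}
In Setup~\ref{setup}, assume that $X_0$ is regular in codimension two, and let $G$ be a finite quotient of $\piN(U_0)$. Then $X^{\reg}$ has a connected finite \'etale cover of degree at least $|G|$.
\end{proposition}
\begin{proof}
We use the following standard algebraization. Let $(\cE_m)$ be a compatible system of vector bundles on the schemes $\cU\otimes R/t^m$ such that $j_*\cE_1$ is Cohen--Macaulay. As $X_0\smallsetminus U_0$ has codimension at least $3$, we have $R^1j_*\cE_1=0$. Hence the $j_*\cE_m$ form a compatible system of coherent sheaves, flat over $R/t^m$. By Grothendieck's existence theorem they come, functorially, from an $R$-flat coherent sheaf on $\cX$.

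Let $W_0\to U_0$ and $(L_\chi)_{\chi\in M}$ be as in \eqref{eq:graded}, and let $Z_0$ be the normalization of $X_0$ in $W_0$. It is a splinter by \ref{S2} and \ref{S3}. The pushforward of each $L_\chi$ to $Z_0$ is Cohen--Macaulay, since it is a direct summand of the structure sheaf of the splinter in Theorem~\ref{thm:vial}.

The \'etale cover $W_0\to U_0$ lifts to all thickenings. Algebraizing gives a finite morphism $\cZ\to\cX$, with $\cZ$ flat over $R$ and with special fiber $Z_0$. Its geometric generic fiber $Z$ is normal and integral. The branch locus is closed and does not meet $U_0$, so it has codimension at least $3$ in $X$. By purity, $Z\to X$ is \'etale over $X^{\reg}$, of degree $|G/G^\circ|$.

The complement of $W_0$ in $Z_0$ has codimension at least $3$, so $H^1(W_0,\cO)=H^1(Z_0,\cO)=0$. By Lemma~\ref{lem:unobstructed} and the same algebraization on $\cZ$, each $L_\chi$ extends to a coherent sheaf $\cL_\chi$ on $\cZ$ that is invertible near $W_0$. By uniqueness of lifts, the $|M|$-th power of $\cL_\chi$ is trivial on each thickening of $W_0$. The trivializations can be chosen compatibly, because global units lift. They algebraize to a map $\cL_\chi^{\otimes|M|}\to\cO_\cZ$ that is an isomorphism near $W_0$. Every prime divisor of $\cZ$ meets $W_0$, so the $\cL_\chi$ define $|M|$ distinct torsion classes in $\Cl(\cZ)$.

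As $Z_0$ is a principal prime divisor, $\Cl(\cZ)=\Cl(\cZ_K)$, and this group embeds into $\Cl(Z)$. By Kummer theory, $Z^{\reg}$ has a connected \'etale cover of degree at least $|M|$. Its restriction over $X^{\reg}$ is the required cover.
\end{proof}

\section{Tangent sheaves of $F$-split varieties}

In this section, $X_0$ is a normal projective variety of dimension $n\ge2$ over $k$ with regular locus $U_0$. We write $T$ and $\Omega$ for the tangent and cotangent bundles of $U_0$.

\subsection{Slopes}\label{sec:slopes}
By a \emph{polarization} we mean a pair $(D,H)$, where $H$ is very ample and $D\ne0$ is an effective Weil divisor whose linear system has base locus of codimension at least $3$. The usual case is $D=H$. A general member of $|D|$ and $n-2$ general members of $|H|$ meet in a complete curve $C\subset U_0$, which avoids any given closed subset of codimension $2$. For a torsion-free sheaf $\cE$ on a big open subset of $U_0$, we put $\deg\cE\coloneqq\det\cE\cdot C$. Effective divisors have nonnegative degree. A sheaf is \emph{strongly semistable} if all its Frobenius pullbacks are slope semistable. We need two facts.
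\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} For $e\gg0$, the Harder--Narasimhan factors of $F^{e*}\cE$ are strongly semistable \cite[Thm.~2.7]{Lan04}.
\item\label{L2} Tensor products of strongly semistable sheaves are strongly semistable modulo torsion \cite{RR}, \cite[Thm.~6.1]{Lan04}.
\end{enumerate}
In \cite{Lan04} these are proved on smooth projective varieties, for degrees taken against a product of nef divisors. They apply on a smooth alteration of $X_0$ that resolves the base ideal of $|D|$. They descend to $X_0$ because a finite extension of function fields is contained in a Galois extension of a Frobenius extension, and Harder--Narasimhan filtrations are Galois invariant.

Let $\cE$ have rank $d$ and take $e$ as in \ref{L1}. Divide the slopes of the factors by $p^e$ and repeat each according to its rank. We obtain the \emph{strong slopes} $\ell_1\ge\dots\ge\ell_d$ of $\cE$, whose sum is $\deg\cE$. By \ref{L2}, the extreme ones $\ell_{\max}$ and $\ell_{\min}$ are additive under tensor products. Moreover $\Hom(\cE,\cE')=0$ if $\ell_{\min}(\cE)>\ell_{\max}(\cE')$. We set
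\[
\lambda\coloneqq\ell_{\max}(\Omega)=-\ell_{\min}(T).
\]
The next lemma is the usual argument by Cartier descent; compare \cite{MR} and \cite[\S2]{Lan04}.

\begin{lemma}\label{lem:gap}
If $\ell_r-\ell_{r+1}>\max(0,\lambda/p)$, then $\cE$ has a saturated subsheaf with strong slopes $\ell_1,\dots,\ell_r$, whose quotient has strong slopes $\ell_{r+1},\dots,\ell_d$.
\end{lemma}
\begin{proof}
For $e\gg0$, consider the member of rank $r$ of the Harder--Narasimhan filtration of $F^{e*}\cE$. Suppose that it is the pullback of $\cE'\subset F^{i*}\cE$ for some $i\ge1$. The canonical connection induces an $\cO$-linear map $\cE'\to(F^{i*}\cE/\cE')\otimes\Omega$. This map is zero, since $p^i\ell_r>p^i\ell_{r+1}+\lambda$. By Cartier descent, $\cE'$ is the pullback of a subsheaf of $F^{(i-1)*}\cE$. We conclude by descending induction on $i$.
\end{proof}

\subsection{Frobenius splittings and foliations}

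\begin{lemma}\label{lem:foliation}
Assume that $X_0$ is $F$-split. Let $\cF\subseteq T$ be a saturated subsheaf closed under Lie brackets and $p$-th powers, and put $\cN\coloneqq T/\cF$. Then $(\det\cN)^{p-1}$ has a nonzero section. In particular $\deg\cN\ge0$.
\end{lemma}
\begin{proof}
Let $U\subseteq U_0$ be a big open subset on which $\cF$ is a subbundle. By \cite[\S\S2--3]{Eke}, the functions killed by $\cF$ define a smooth variety $Y$, the relative Frobenius factors into finite flat morphisms $U\xrightarrow{\rho}Y\to U^{(p)}$, and
\[
\rho^*\omega_Y\cong\omega_U\otimes(\det\cF)^{1-p}.
\]
Since $\omega_{U^{(p)}}$ pulls back to $\omega_U^{p}$, we get
\[
\rho^*\omega_{Y/U^{(p)}}\cong(\omega_U\otimes\det\cF)^{1-p}\cong(\det\cN)^{p-1}.
\]
A Frobenius splitting is a retraction of $\cO_{U^{(p)}}\subseteq\cO_U$. Its restriction to $\cO_Y$ sends $1$ to $1$, so it is a nonzero section of $\omega_{Y/U^{(p)}}$.
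\end{proof}

\begin{theorem}\label{thm:nef}
Assume that $X_0$ is $F$-split and that $p\ge\binom{n-1}{2}$. Then $\ell_{\min}(T)\ge0$ for every polarization. In particular, every subsheaf of $\Omega$ has degree at most $0$, and every semistable sheaf is strongly semistable.
\end{theorem}
\begin{proof}
Let $\ell_1\ge\dots\ge\ell_n=-\lambda$ be the strong slopes of $T$, and suppose that $\lambda>0$. Let $s<n$ be the number of nonnegative $\ell_i$. Let $r$ be the largest index with $1\le r\le s$ and $\ell_r-\ell_{r+1}>\lambda/p$, and put $r=0$ if there is none. Let $\cF\subset T$ be the subsheaf of rank $r$ given by Lemma~\ref{lem:gap}, with $\cF=0$ if $r=0$, and put $\cN\coloneqq T/\cF$.

If $r>0$, the bracket induces a linear map $\cF\otimes\cF\to\cN$. It vanishes, because $2\ell_r\ge\ell_r>\ell_{r+1}$. The $p$-th power then induces a linear map $F^*\cF\to\cN$, which vanishes because $p\ell_r>\ell_{r+1}$. So in all cases Lemma~\ref{lem:foliation} gives
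\begin{equation}\label{eq:sum}
\ell_{r+1}+\dots+\ell_n=\deg\cN\ge0 .
\end{equation}

This rules out $r=s$. Hence $r<s$, and $\ell_i-\ell_{i+1}\le\lambda/p$ for $r<i\le s$. We have $s\le n-2$, since $s=n-1$ would give $\ell_s-\ell_{s+1}\ge\lambda$. As $\ell_{s+1}<0$, we find $\ell_i<(s+1-i)\lambda/p$ for $r<i\le s$. Therefore
\[
\ell_{r+1}+\dots+\ell_n<\frac\lambda p\bigl(1+2+\dots+(n-2)\bigr)-\lambda=\lambda\Bigl(\frac1p\binom{n-1}{2}-1\Bigr)\le0,
\]
which contradicts \eqref{eq:sum}. Thus $\lambda\le0$. The last assertion now follows from Lemma~\ref{lem:gap}.
\end{proof}

\section{The topological fundamental group}

\subsection{Ampleness on the generic fiber}
In Setup~\ref{setup}, consider the following condition.
\begin{itemize}
\item[$(*)$] After any finite extension of $R$, every line bundle on $\cU$ has a positive power that extends to a line bundle on an open subset of $\cX$ whose complement meets $X_0$ in codimension at least $3$.
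\end{itemize}
It holds trivially if $X_0$ is regular in codimension two.

\begin{proposition}\label{prop:ample}
In Setup~\ref{setup}, assume $(*)$ and $p\ge\binom{n-1}{2}$. Then $X^{\reg}$ contains a smooth projective curve on which its tangent bundle is ample.
\end{proposition}
\begin{proof}
Let $H$ be very ample on $\cX$. We claim that every nonzero subsheaf of $\Omega_{X^{\reg}}$ has negative $H$-degree. Granting this, the Harder--Narasimhan factors of the tangent sheaf have positive slope. By Flenner's theorem~\cite{Fle} they remain semistable on a general complete intersection curve of high degree. Semistable bundles of positive degree on a curve are ample in characteristic zero, so the proposition follows.

Suppose that $\cE\subseteq\Omega_{X^{\reg}}$ is saturated, of rank $d\ge1$ and of nonnegative degree. After a finite extension of $R$, it comes from a saturated subsheaf of $\Omega_{\cU/R}$, with determinant $L\in\Pic(\cU)$. This subsheaf is reflexive, hence locally free along a big open subset of $U_0$, and its cokernel has no $t$-torsion. So $L_0\coloneqq L|_{U_0}$ is the determinant of a subsheaf of $\Omega_{U_0}$. By Theorem~\ref{thm:nef},
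\begin{equation}\label{eq:nonpos}
\deg L_0\le0\quad\text{for every polarization of }X_0.
\end{equation}

By $(*)$, a positive power of $L$ extends to a line bundle $L'$ on $\cX\smallsetminus\Sigma$, where $\Sigma$ is closed and has codimension at least $3$ in $X_0$, hence also in the generic fiber. Lift $n-2$ general hyperplane sections of $X_0$ to $\cX$. They cut out a flat projective family of surfaces disjoint from $\Sigma$. So the numbers
\[
a\coloneqq L'\cdot H^{n-1}\qquad\text{and}\qquad b\coloneqq L'^2\cdot H^{n-2}
\]
are defined, and they take the same values on $X_0$ and on $X$. We have $a\ge0$ by assumption and $a\le0$ by \eqref{eq:nonpos}. For $m\gg0$, the linear systems $|mH\pm L'|$ on $X_0$ have no base points outside $\Sigma$, so they define polarizations. Then \eqref{eq:nonpos} gives $ma\pm b\le0$. Thus $a=b=0$.

Let $S\subseteq X$ be a general complete intersection surface of high degree, with $S=X$ if $n=2$. It is normal and disjoint from $\Sigma$. By the Hodge index theorem, $L'|_S$ is numerically trivial. Since $X$ is Cohen--Macaulay with $H^1(X,\cO_X)=0$, we have $H^1(S,\cO_S)=0$, so $L'|_S$ is torsion. By Ravindra--Srinivas \cite[Thm.~1]{RS}, in characteristic zero the class group of a normal projective variety of dimension at least $3$ injects into that of a general member of an ample base point free system. Hence $\det\cE$ is torsion in $\Cl(X)=\Pic(X^{\reg})$.

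Let $V\to X^{\reg}$ be the connected cyclic \'etale cover trivializing $\det\cE$. The inclusion $\det\cE\subseteq\Omega^d$ gives a nonzero $d$-form on $V$. It extends to the regular locus of the normalization $Y$ of $X$ in $V$, of which $V$ is a big open subset. By Theorem~\ref{thm:extend}(i), the variety $Y$ is the geometric generic fiber of a family as in Setup~\ref{setup}. This contradicts Lemma~\ref{lem:forms}.
\end{proof}

\subsection{Free curves}
The next statement is the free curve method of \cite{JLR25}. We include a proof for completeness.

\begin{lemma}\label{lem:curve}
Let $U$ be a smooth quasi-projective complex variety containing a smooth projective curve $C$ such that $T_U|_C$ is ample. Then $\ptop(U)$ is finite.
\end{lemma}
\begin{proof}
Spread out $C\subset U$ over a finitely generated subring $A\subset\CC$. At a general geometric closed point of $\Spec A$, the restricted tangent bundle is still ample, so the minimal slopes of its Frobenius pullbacks tend to infinity. Composing with a power of Frobenius, we get a morphism $f$ from a smooth projective curve $C'$ with two distinct marked points $c,c'$ to this fiber of $U$, such that
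\begin{equation}\label{eq:free}
H^1\bigl(C',f^*T_U(-c-c')\bigr)=0.
\end{equation}
Put $(C',c,c')$ in a family of pointed curves over a smooth $\ZZ$-scheme $\mathcal M$. By \eqref{eq:free}, the relative scheme of morphisms to $U$ is smooth over $\mathcal M\times\Spec A$ at $f$. So every neighborhood of $f$ dominates $\Spec A$. By semicontinuity there is a morphism $f\colon C'\to U$ over $\CC$ satisfying \eqref{eq:free}.

Let $N$ be a smooth connected open neighborhood of $f$ in the scheme of morphisms $C'\to U$ that send $c$ to $f(c)$. By \eqref{eq:free}, the evaluation $\mathrm{ev}_{c'}\colon N\to U$ is smooth at $f$, hence dominant. Therefore the image of $\ptop(N)$ has finite index in $\ptop(U)$. On the other hand, a path from $c'$ to $c$ in $C'(\CC)$ gives a homotopy from $\mathrm{ev}_{c'}$ to the constant map $\mathrm{ev}_c$. So this image is trivial.
\end{proof}

\subsection{Proofs of the main theorems}

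\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:ample} and Lemma~\ref{lem:curve}, the group $\Gamma\coloneqq\ptop(X^{\reg})$ is finite, and so it equals $\pet(X^{\reg})$. Applying Theorem~\ref{thm:extend} to the universal cover gives $\cG$ with $\cG(\bar K)=\Gamma$ and a quotient map $\piN(U_0)\to\cG_k$. By Proposition~\ref{prop:lift}, every finite quotient of $\piN(U_0)$ has order at most $|\Gamma|=|\cG_k|$. The quotient map is thus an isomorphism.
\end{proof}

Let now $X$ be a normal complex projective variety, and let $X_A$ be a flat projective model over a finitely generated subring $A\subset\CC$. Recall that $X$ is of \emph{dense globally $F$-regular type} if the geometric fiber $X_{\bar s}$ is globally $F$-regular for a Zariski dense set of closed points $s\in\Spec A$. The following therefore contains Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:type}
Assume that the set $\mathcal S$ of closed points $s\in\Spec A$ for which $X_{\bar s}$ is a splinter is dense. Then $\ptop(X^{\reg})$ is finite. Moreover, for all $s\in\mathcal S$ outside a proper closed subset of $\Spec A$, the group scheme $\piN(X_{\bar s}^{\reg})$ is constant with value $\ptop(X^{\reg})$.
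\end{theorem}
\begin{proof}
We may assume that $n\coloneqq\dim X\ge2$. After shrinking $\Spec A$, it is smooth over $\ZZ$, its closed points have residue characteristic at least $\binom{n-1}{2}$, and the geometric fibers of $X_A$ are integral.

For $s\in\mathcal S$, let $R$ be the ring of Witt vectors of $\overline{k(s)}$. Lifting \'etale coordinates at $s$ to algebraically independent elements of $R$ gives an injection $A\to R$ that lifts $s$. The inclusion $A\subset\CC$ then extends to an isomorphism $\bar K\cong\CC$. Thus $\cX\coloneqq X_A\otimes_AR$ is as in Setup~\ref{setup}, with geometric generic fiber $X$.

By Lemma~\ref{lem:forms}, the variety $X$ has rational singularities and $\Cl(X)$ is finitely generated. Two-dimensional rational singularities have finite class group \cite[Prop.~17.1]{Lip}. So each generator of $\Cl(X)$ has a multiple that is Cartier outside a closed subset of codimension at least $3$. Enlarge and localize $A$ so that the generators and these subsets spread out, the latter with codimension at least $3$ in every fiber. This affects neither the hypothesis nor the conclusion. For any $s\in\mathcal S$ the family $\cX$ now satisfies $(*)$, because a line bundle on $\cU$ is determined by its geometric generic fiber. By Proposition~\ref{prop:ample} and Lemma~\ref{lem:curve}, the group $\Gamma\coloneqq\ptop(X^{\reg})$ is finite.

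Let $V\to X^{\reg}$ be the universal cover. By Theorem~\ref{thm:extend}(i) and Lemma~\ref{lem:forms}, we have $H^0(V,\Omega^1)=0$. Spread out the cover, the normalization of $X$ in it together with its sheaf of reflexive $1$-forms, and a normal crossings compactification of $X^{\reg}$. For $s$ general, of residue characteristic $p$, we then have $p\nmid|\Gamma|$ and $H^0(V_{\bar s},\Omega^1)=0$. Moreover, $\Gamma$ is the maximal prime-to-$p$ quotient of $\pet(X_{\bar s}^{\reg})$ by \cite[Exp.~XIII, Cor.~2.9]{SGA1}.

For such $s$, the group $\Pic(V_{\bar s})$ has no $p$-torsion. Indeed, if a cocycle $(g_{ij})$ satisfies $g_{ij}^p=u_i/u_j$, then the forms $du_i/u_i$ glue to a global form. This form is zero, so the $u_i$ are $p$-th powers and $(g_{ij})$ is a coboundary.

Finally, let $s\in\mathcal S$ be general, and let $G$ be a finite quotient of $\piN(X_{\bar s}^{\reg})$ that dominates $\Gamma$. By \S\ref{sec:nori}, the group $G/G^\circ$ has order prime to $p$, so it equals $\Gamma$. The character group of $G^\circ$ is then a $p$-group embedded in $\Pic(V_{\bar s})$, so it is trivial. Hence $G=\Gamma$.
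\end{proof}

\end{document}
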